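\documentclass[reprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{Optimal cost function embedding for\\ parameterized quantum circuits in four passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent training of a parameterized quantum circuit (PQC) requires the dataset-averaged cost $C(\theta)$ to be written into a phase $e^{itC(\theta)}$, for a superposition of parameters $\theta$. Known methods that beat the sampling rate $t^2$ apply the cost circuit a number of times in sequence that grows with $t$. We give a routine that makes the optimal number $O(t)$ of calls at constant error, arranged in only four parallel passes. We prove that four is the minimum: with two or three passes, $\Theta(t^2)$ calls are necessary and sufficient. The same threshold governs training. With four passes, the gradient of an $M$-parameter model can be estimated to Euclidean error $\eta$ with $\widetilde O(M/\eta)$ calls, which is optimal up to logarithms at any depth. With three passes, every black-box algorithm needs $\Omega(M^{3/2}/\eta)$ calls.
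\end{abstract}

\maketitle

\section{Introduction}

Parameterized quantum circuits (PQCs) are among the most studied models for machine learning on quantum computers~\cite{Benedetti,Mitarai}. They are usually trained by estimating a cost function and its derivatives from repeated measurements~\cite{Mitarai,Schuld}. Cao, Wossnig, Vlastakis, Leek and Grant~\cite{Cao} showed how to keep the cost inside the quantum computer. Their circuit writes the cost, averaged over a training set, into the outcome probability of one qubit. They found that loading the data in superposition gives this circuit no advantage over loading a mixed state.

The purpose of such an embedding is further quantum processing. In Ref.~\cite{Cao}, however, the cost qubit remains entangled with the data, which spoils interference between different parameter values. Quantum gradient algorithms~\cite{Jordan,GAW,Huggins} and coherent training schemes~\cite{Acedo,Burato,Wesolowski} need the clean embedding
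\begin{equation}\label{eq:goal}
\ket{\theta}\longmapsto e^{itC(\theta)}\ket{\theta},
\end{equation}
where a large $t$ corresponds to high precision. Gily\'en, Arunachalam and Wiebe~\cite{GAW} obtained it with $\widetilde O(t)$ calls to the cost circuit and its inverse. Quantum signal processing (QSP) needs $O(t)$ calls at constant error~\cite{LowChuang}. In both cases the calls are sequential.

Depth can be exchanged for entanglement, as in parallel metrology~\cite{GLM}. Oshio, Wada and Yamamoto~\cite{Oshio} ran short QSP sequences on many registers that share a GHZ state, and estimated an amplitude with logarithmic depth and a logarithmic overhead in calls. Applied to Eq.~\eqref{eq:goal}, their method uses $O(\log t)$ layers and $O(t\log t)$ calls. Wada and Yoshioka~\cite{WadaYoshioka} extended parallel readout to many observables, in a model with ground-state copies and Hamiltonian evolution, with polylogarithmic overheads. In this approach each register has to be cleaned to an accuracy that improves with the number of registers, so the depth grows with the precision.

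This leaves two questions. Can the optimal number of calls be reached at a depth that does not grow at all? If so, what is the smallest such depth? We answer both. Four layers of calls suffice, and three give no improvement over sampling (Table~\ref{tab}). We then show that four layers are also necessary and sufficient for optimal gradient estimation. To our knowledge, neither the constant-depth embedding nor the lower bounds were known.

\begin{table}[b]
\caption{\label{tab}Resources for Eq.~\eqref{eq:goal} at small constant error. A pass is one layer of parallel calls to the cost circuit or its inverse.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & Passes & Calls\\
\hline
Sample and uncompute & $2$ & $O(t^2)$\\
QSP~\cite{LowChuang} & $O(t)$ & $O(t)$\\
Parallel QSP, following~\cite{Oshio} & $O(\log t)$ & $O(t\log t)$\\
Theorem~\ref{thm:embed} & $4$ & $O(t)$\\
Theorem~\ref{thm:embedlow} & $\le 3$ & $\Omega(t^2)$\\
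\end{tabular}
\end{ruledtabular}
\end{table}

\section{Classification with PQC}\label{sec:model}

A training set consists of $N$ encoded inputs $\ket{\psi_i}$ with labels $\beta_i\in\{0,1\}$. The model $U(\theta)$, with $\theta\in\mathbb R^M$, is a product of fixed gates and Pauli rotations $e^{-i\theta_jG_j/2}$, one for each parameter. Let $\alpha_i(\theta)$ be the probability that its output qubit reads $1$ on input $i$. A CNOT from the label to the output turns the output into a \emph{cost qubit}~\cite{Cao}. Averaged over the data, this qubit reads $1$ with probability
\begin{equation}
C(\theta)=\frac1N\sum_{i=1}^N\bigl[(1-2\beta_i)\alpha_i(\theta)+\beta_i\bigr].
\end{equation}

Let $A$ be the circuit that prepares $N^{-1/2}\sum_i\ket i\ket{\psi_i}\ket{\beta_i}$, applies $U(\theta)$, and applies the CNOT. It is controlled by a parameter register that ranges over a finite set $\Theta$, and it acts as
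\begin{equation}\label{eq:A}
A\ket\theta\ket0=\ket\theta\Bigl(\sqrt{1-C(\theta)}\ket0\ket{\chi_0}+\sqrt{C(\theta)}\ket1\ket{\chi_1}\Bigr).
\end{equation}
The \emph{garbage states} $\ket{\chi_0},\ket{\chi_1}$ depend on $\theta$. We call any circuit of this form a \emph{cost circuit}. The swap-test embedding of Ref.~\cite{Cao} is another example, and Ref.~\cite{GAW} calls such circuits probability oracles.

A \emph{worker} is one copy of the registers on which $A$ acts. A \emph{call} is one application of $A$ or $A^\dagger$, possibly controlled. A \emph{pass} is a layer of simultaneous calls on different workers. Between passes, an algorithm may apply any gates and measurements that do not depend on $A$.

We treat $A$ as a black box. An algorithm must work whatever the garbage states are, and however $A$ acts on worker states other than $\ket0$. Its number of calls must not depend on the size of the garbage register. All methods in Table~\ref{tab} are of this kind.

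\section{Methods}

\paragraph{Cost function embedding.}

\begin{theorem}\label{thm:embed}
Let $t>0$, and let $P\ge\max\{t,12\}$ be an integer. There is a circuit $W$ with four passes and $6P$ calls such that, for every unit vector $\sum_\theta\xi_\theta\ket\theta$,
\[
\Bigl\|W\sum_\theta\xi_\theta\ket\theta\ket0-\sum_\theta\xi_\theta e^{itC(\theta)}\ket\theta\ket0\Bigr\|\le\Bigl(\frac tP\Bigr)^2 .
\]
\end{theorem}

The circuit uses $P$ \emph{pilot} workers and $P$ \emph{signal} workers. The pilots hold a coarse estimate of $C(\theta)$, which is never measured. The signal workers supply the phase that this estimate misses.

First copy the basis value $\theta$ to all workers with CNOT gates. Give each signal worker a qubit $b$ in the state $\ket+$ and a register $j$ in uniform superposition over $\{1,\dots,P\}$. Write $\ket\Omega$ for this state of $b$ and $j$ together with the worker state $\ket0$. If $y$ is the cost qubit of the signal worker and $k$ is an integer, define the diagonal operator
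\begin{equation}
V=\begin{cases}2y-1,& b=0,\\ +1,& b=1\text{ and } j>k,\\ -1,& b=1\text{ and } j\le k.\end{cases}
\end{equation}
Choose $\varphi\in[0,\pi/4]$ with $\sin2\varphi=t/P$. The four passes are as follows.
\begin{enumerate}
\item Apply $A$ to all workers. Reversibly compute the number $k$ of pilots whose cost qubit is $1$, and apply the phase $e^{itk/P}$. Apply $e^{i\varphi V}$ to each signal worker.
\item Apply $A^\dagger$ to each signal worker, followed by $2\ket\Omega\!\bra\Omega-I$.
\item Apply $A$ to each signal worker, followed by $e^{i\varphi V}$. Uncompute $k$.
\item Apply $A^\dagger$ to all workers, and undo the initial preparation.
\end{enumerate}
The gates between passes only copy, add, compare, reflect and apply phases. Their depth is polylogarithmic in $P$ and in the size of a worker.

After the first call, $V$ has mean $s=C(\theta)-k/P$. A signal worker returns to $\ket\Omega$ with amplitude
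\begin{equation}\label{eq:R}
R(s)=1+is\sin2\varphi-2s^2\sin^2\varphi .
\end{equation}
The phase of $R$ is of first order in $s$, while $1-|R|$ is of second order. Since $s^2$ is typically of size $1/P$, all $P$ signal workers can be cleaned at once. Their phases add up to approximately $ts=tC(\theta)-tk/P$. Together with the pilot phase this gives $tC(\theta)$ for every typical $k$, so the pilots can be uncomputed too. Appendix~\ref{app:embed} gives the proof.

The sequence on one signal worker is a short composite pulse of the kind studied in Ref.~\cite{LYC}. Subtracting an earlier estimate from the signal was used, with classical estimates, in Ref.~\cite{WYY}. The new step is to form a separate estimate for every $\theta$ in superposition, during the same first pass, and to erase it in the last pass.

The pilots alone form a two-pass circuit. Its squared error is at most $t^2\,\E s^2\le t^2/(4P)$, which gives the first row of Table~\ref{tab}.

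\paragraph{Data encoding.}

Theorem~\ref{thm:embed} runs the data preparation backwards, so it uses the superposition encoding with index qubits. Inverses are known to be needed for amplitude estimation in general~\cite{TangWright}. Copies of the mixed state $\rho_{\rm mix}$ of Ref.~\cite{Cao} cannot replace this encoding, at any depth.

To see this, take a large dataset with identical inputs, in which a fraction $q$ of the labels equal $1$. Let $\theta_0$ and $\theta_1$ make the model predict $0$ and $1$ with certainty. Then $C(\theta_0)-C(\theta_1)=2q-1$. On an equal superposition of $\theta_0$ and $\theta_1$, Eq.~\eqref{eq:goal} gives orthogonal states for $q=1/2$ and $q=1/2+\pi/(2t)$. The two mixed states have fidelity $1-O(t^{-2})$, so $\Omega(t^2)$ copies are needed. The equivalence of the two encodings in Ref.~\cite{Cao} therefore turns into a quadratic separation once four passes are allowed.

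\paragraph{Garbage as a record of the queries.}

Both of our lower bounds follow from one estimation bound, proved in Appendix~\ref{app:low}.

\begin{proposition}\label{prop}
Let $0<\sigma\le1$. For $g\in[-\sigma,\sigma]^M$ let $C_g(\theta)=\sin^2\gamma_\theta(g)$, where $\gamma_\theta\in(0,\pi/2)$ is continuously differentiable and
\[
\nabla_g\gamma_\theta=\lambda_\theta(g)\,h_\theta,\qquad|\lambda_\theta|\le1,\quad\|h_\theta\|_2\le1,
\]
with $h_\theta\in\mathbb R^M$ independent of $g$. Suppose that an algorithm with $Q$ calls outputs $\hat g$ with
\[
\E\|\hat g-g\|_2^2\le\Delta^2,\qquad \Delta\le\frac{\sigma\sqrt M}{4\pi},
\]
for every $g$ and every cost circuit for $C_g$. Then $Q\ge3M/(8\Delta)$. If the algorithm has at most three passes, then $Q\ge cM^{3/2}/\Delta$ for an absolute constant $c>0$.
\end{proposition}

The idea is as follows. A worker that receives $A$, a phase and $A^\dagger$ returns to $\ket0$ only in part. The remaining part takes two more calls to erase. With three passes it survives and records the value of $\theta$ that was queried. We show that an algorithm can be highly sensitive to $g$ only in the few directions $h_\theta$ that were recorded in this way.

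The proof purifies the randomness of the garbage, in the spirit of Refs.~\cite{Zhandry,MaHuang}. It then applies a van Trees inequality~\cite{GillLevit} whose weight matrix depends on the record and discounts the recorded directions.

\section{Results}

\paragraph{Four passes are necessary for the embedding.}

For the lower bound we allow the workspace to be discarded. We say that a circuit has error $\delta$ if, on every input, its output is within trace distance $\delta$ of Eq.~\eqref{eq:goal}.

\begin{theorem}\label{thm:embedlow}
There are constants $\delta_0,t_0>0$ such that, for each $t\ge t_0$, the following holds on a parameter register of $O(t^2)$ qubits. A circuit that implements Eq.~\eqref{eq:goal} with error $\delta_0$ for every $C:\Theta\to[0,1]$ makes $\Omega(t)$ calls. If it has at most three passes, it makes $\Omega(t^2)$ calls.
\end{theorem}

\begin{proof}
Let $\sigma$ be a small constant, $t_0=1/\sigma$ and $M=\lceil\sigma^2t^2\rceil$. Take $\Theta=\{\pm1\}^M$ and $h_\theta=\theta/\sqrt M$. Put $C_g(\theta)=\frac12+\zeta(g\cdot h_\theta)$, where $\zeta$ is smooth, $|\zeta|\le\frac14$, $|\zeta'|\le\frac12$, and $\zeta(z)=z/2$ for $|z|\le\frac14$. This family satisfies the hypotheses of Proposition~\ref{prop}.

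Apply the embedding to the uniform superposition over $\Theta$. By Chebyshev's inequality, $|g\cdot h_\theta|>\frac14$ for at most a fraction $16\sigma^2$ of the $\theta$. The output is thus within trace distance $8\sigma+\delta_0$ of a product state whose $j$th qubit has relative phase $\phi_j=tg_j/\sqrt M\in[-1,1]$.

Run $K$ copies in parallel and measure every qubit in the $Y$ basis. For the exact product state, the arcsine of the sample mean, clipped to $[-1,1]$, estimates $\phi_j$ up to a known sign with mean-square error at most $4/K$. We have $M\le2\sigma^2t^2$. After clipping $\hat g$ to the cube, it follows that
\[
\E\|\hat g-g\|_2^2\le M\sigma^2\bigl[8/K+4K(8\sigma+\delta_0)\bigr].
\]
Choose $K$, and then $\sigma$ and $\delta_0$, so that the bracket is at most $(4\pi)^{-2}$. Proposition~\ref{prop} with $\Delta=\sigma\sqrt M/(4\pi)$ shows that the $K$ copies make $\Omega(\sqrt M)=\Omega(t)$ calls, and $\Omega(M)=\Omega(t^2)$ calls if they have at most three passes.
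\end{proof}

Together with Sec.~III, this determines the number of calls, up to a constant factor, for every number of passes from two upwards.

\paragraph{Gradient estimation in four passes.}

The algorithm of Refs.~\cite{Jordan,GAW} applies a single large phase to a superposition of nearby parameter values. Supplying this phase by Theorem~\ref{thm:embed} gives the following result, derived in Appendix~\ref{app:grad}.

\begin{theorem}\label{thm:grad}
Let $C$ be the cost of a PQC as in Sec.~\ref{sec:model}, and let $0<\epsilon,\delta<\frac12$. All $M$ partial derivatives of $C$ at a given point can be estimated to within $\epsilon$, with probability at least $1-\delta$, using four passes and
\[
O\Bigl(\frac{\sqrt{Mm}\,\log m}{\epsilon}\,\log\frac M\delta\Bigr)
\]
calls, where $m=O(\log(M/\epsilon))$. In particular, root-mean-square Euclidean error $\eta$ is reached with four passes and $\widetilde O(M/\eta)$ calls.
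\end{theorem}

This is the same number of calls as in Ref.~\cite{GAW}, up to logarithms. The number of sequential calls drops from $\widetilde O(\sqrt M/\epsilon)$ to four.

\paragraph{Gradient estimation in three passes.}

\begin{theorem}\label{thm:gradlow}
Let $\eta\le1/100$. Suppose that a black-box algorithm estimates $\nabla C(0)$ to root-mean-square Euclidean error $\eta$ whenever $C$ is the cost of an $M$-parameter PQC. Then it makes $\Omega(M/\eta)$ calls. If it has at most three passes, it makes $\Omega(M^{3/2}/\eta)$ calls.
\end{theorem}

\begin{proof}
Take a single example with label $0$ and input $\ket0^{\otimes M}$, and rotate qubit $j$ by $e^{-i\theta_jY/2}$. The operators $O_j=Z_1\cdots Z_{j-1}X_j$ anticommute. Their expectations are
\[
h_{\theta,j}=\sin\theta_j\prod_{k<j}\cos\theta_k ,
\]
so $\|h_\theta\|_2\le1$. Let $\sigma=1/(2\sqrt M)$. For $g\in[-\sigma,\sigma]^M$, the operator $H_g=\sum_jg_jO_j$ has norm $\|g\|_2\le\frac12$. Fixed gates can therefore produce an output qubit that reads $1$ with probability
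\[
C_g(\theta)=\tfrac12\braket{I+H_g}=\tfrac12(1+g\cdot h_\theta).
\]
Here $\lambda_\theta=\frac12[1-(g\cdot h_\theta)^2]^{-1/2}\le1$ and $\nabla C_g(0)=g/2$. Apply Proposition~\ref{prop} with $\Delta=2\eta\le1/(8\pi)$.
\end{proof}

The unrestricted bound $\Omega(M/\eta)$ was known for phase oracles and smooth functions~\cite{GAW,Cornelissen}, where it was also proved with families that are linear in the gradient. The three-pass bound is the new part. It equals the cost of estimating the $M$ derivatives separately, each to error $\eta/\sqrt M$ at the Heisenberg rate. The factor $\sqrt M$ gained by estimating them jointly thus appears exactly at the fourth pass.

\section{Conclusion}

We have shown that the averaged cost of a PQC can be embedded as a clean phase with an optimal number of calls in four passes, and that three passes do no better than sampling. The same four passes give the full gradient with a nearly optimal number of calls, and three passes cannot.

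The saving in depth is paid for in width. The circuit entangles $O(t)$ workers, and we have assumed noiseless gates. Its error falls as $(t/P)^2$, so QSP remains preferable when a very small embedding error is required. Constant error is enough for gradient estimation. Finally, the lower bounds concern black-box algorithms. They do not exclude methods that use the individual gates of a particular model.

\onecolumngrid
\appendix

\section{Embedding error derivation}\label{app:embed}

The circuit is block diagonal in $\theta$, so it suffices to prove Theorem~\ref{thm:embed} for one value of $\theta$. Fix $k$, and let $\ket\omega=A\ket\Omega$. Then $V^2=I$ and
\[
\bra\omega V\ket\omega=\tfrac12(2C-1)+\tfrac12(1-2k/P)=s .
\]
The two middle calls and the reflection between them act as $2\ket\omega\!\bra\omega-I$. The return amplitude of a signal worker is therefore
\[
\bra\omega e^{i\varphi V}\bigl(2\ket\omega\!\bra\omega-I\bigr)e^{i\varphi V}\ket\omega
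=2(\cos\varphi+is\sin\varphi)^2-(\cos2\varphi+is\sin2\varphi),
\]
which is Eq.~\eqref{eq:R}.

Between the first and last passes, the cost qubits of the pilots act only as controls. Put $x=t/P$ and $\rho=R(s)e^{-ixs}$. The overlap of the output with $e^{itC}\ket\theta\ket0$ is then $\E\,\rho^P$, where $k$ is binomial with parameters $P$ and $C$.

We bound the modulus and the phase of $\rho$ separately. Since $\varphi\le\pi/4$, we have $\sin^2\varphi\le x^2/2$. Hence
\[
1-|\rho|\le1-|R|^2=4s^2(1-s^2)\sin^4\varphi\le x^4s^2 .
\]
Write $u=xs\in[-1,1]$ and $d=2s^2\sin^2\varphi\le u^2$. Then
\[
\operatorname{Re}\rho=(1-d)\cos u+u\sin u\ge\cos u>\tfrac12,\qquad
\operatorname{Im}\rho=d\sin u-(\sin u-u\cos u).
\]
The two terms $d\sin u$ and $\sin u-u\cos u$ have the same sign, and each has modulus at most $|u|^3$. Thus $|\arg\rho|\le2|u|^3$, and
\[
1-\operatorname{Re}\rho^P\le P(1-|\rho|)+\tfrac12P^2(\arg\rho)^2\le Px^4s^2+2P^2x^6s^6 .
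\]
We have $\E s^2\le1/(4P)$. Integrating Hoeffding's bound $\Pr(|s|>z)\le2e^{-2Pz^2}$ gives $\E s^6\le3/(2P^3)$. The squared error is therefore
\[
2-2\operatorname{Re}\E\,\rho^P\le\frac{x^4}2+\frac{6x^6}P\le x^4 ,
\]
because $x\le1$ and $P\ge12$. \qed

\section{Gradient algorithm derivation}\label{app:grad}

We use the central-difference method of Ref.~\cite{GAW}. The estimates are included to show that a single application of Theorem~\ref{thm:embed} suffices for each run.

By the parameter-shift rule~\cite{Mitarai,Schuld}, every partial derivative of $C$ of positive order has modulus at most $\frac12$. Let $S$ be the least power of two with $S\ge8/\epsilon$. Let $u\in\mathbb R^M$ have independent coordinates, each uniform on $\{(l-\frac{S-1}2)/S:0\le l<S\}$. Expand $C(\theta+zu)=\sum_kF_k(u)z^k/k!$, so that $F_1=u\cdot\nabla C(\theta)$.

All mixed moments of the $u_j$ are nonnegative, and they are bounded by those of independent centred Gaussians of variance $\frac14$. For $k\ge1$ this gives
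\[
\E F_k^2\le\tfrac14\,\E\Bigl(\sum_ju_j\Bigr)^{2k}\le\tfrac14(2k-1)!!\,(M/4)^k,
\qquad\text{so}\qquad
\frac{\|F_k\|_{L^2}}{k!}\le\frac12\Bigl(\frac{eM}{2k}\Bigr)^{k/2}.
\]
The central difference
\[
\mathcal D(u)=\frac1r\sum_{l=1}^ma_l\bigl[C(\theta+lru)-C(\theta-lru)\bigr],\qquad
a_l=\frac{(-1)^{l-1}(m!)^2}{l\,(m-l)!\,(m+l)!},
\]
is exact for polynomials of degree at most $2m$, and $|a_l|\le1/l$. Let $r$ be the largest power of two with $r\le(3mM)^{-1/2}$. We take $\Theta$ to contain the points $\theta\pm lru$. Using $\sum_l|a_l|l^k\le m^k$, we obtain
\[
\|\mathcal D-F_1\|_{L^2}\le\frac1r\sum_{k>2m}\Bigl(mr\sqrt{\frac{eM}{2k}}\Bigr)^k\le\frac{4^{-m}}r .
\]
Choose $m\ge2$, with $m=O(\log(M/\epsilon))$, such that $\pi S4^{-m}/r\le1/30$.

Put $\Lambda=\sum_l|a_l|\le1+\ln m$. We define a new cost circuit with parameter $u$. It prepares each pair $(l,\pm)$ with amplitude $\sqrt{|a_l|/(2\Lambda)}$, calls $A$ once at $\theta\pm lru$, and flips the cost qubit when $\pm a_l<0$. Its cost is $\frac12+r\mathcal D(u)/(2\Lambda)$.

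Apply Theorem~\ref{thm:embed} to this circuit, on the uniform superposition over $u$, with $t=2\pi S\Lambda/r$ and $P=\lceil6t\rceil$. Up to a global phase, the output is within distance $1/30+1/36<1/16$ of the product state with phases $e^{i\pi Su\cdot\nabla C}$.

On that product state, an inverse Fourier transform of register $j$ performs phase estimation of $\partial_jC/2\in[-\frac14,\frac14]$. Its error is at most $4/S<\frac14$ with probability at least $5/6$~\cite[Theorem 11]{BHMT}. On the actual state, each derivative is thus obtained to within $\epsilon$ with probability greater than $3/4$. Take coordinatewise medians over $O(\log(M/\delta))$ parallel runs. Each run makes $O(t)=O(\epsilon^{-1}\sqrt{Mm}\log m)$ calls.

For the last claim of Theorem~\ref{thm:grad}, clip the estimates to $[-\frac12,\frac12]$ and set $\epsilon^2=\delta=\eta^2/(2M)$. \qed

\section{Lower bound derivation}\label{app:low}

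This appendix proves Proposition~\ref{prop}. Throughout, $o(1)$ refers to the limit $D\to\infty$ of the garbage dimension, with $Q$, $M$ and $\Theta$ fixed. All such terms are uniform in $g$ and in the gates of the algorithm.

\subsection{The hard circuits}

Let the worker space contain three orthogonal sectors: the line spanned by $o=\ket0$, a copy of $\mathbb C^D$, and a copy of $\mathbb C^2\otimes\mathbb C^D$ whose first factor is the cost qubit. For each $\theta$, draw independent uniformly random unit vectors $v_\theta,w_\theta\in\mathbb C^D$, which we call \emph{hidden vectors}. We suppress the index $\theta$ where possible. Place $v$ in the second sector, and in the third sector put
\[
e=(\cos\gamma\ket0+\sin\gamma\ket1)\otimes w,\qquad
f=(-\sin\gamma\ket0+\cos\gamma\ket1)\otimes w .
\]
The operator
\[
A_\theta=I-(o-e)(o-e)^\dagger-(v-f)(v-f)^\dagger
\]
exchanges $o$ with $e$ and $v$ with $f$. It is a cost circuit for $C_g$, and it is its own inverse. From $\partial_\gamma e=f$ and $\partial_\gamma f=-e$ we get
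\begin{equation}\label{eq:gen}
\partial_\gamma A_\theta=(J+L-L^\dagger)A_\theta,\qquad J=fe^\dagger-ef^\dagger,\qquad L=ov^\dagger .
\end{equation}
The operator $J+L-L^\dagger$ has norm one.

We defer all measurements. We also add an idle parameter value, on which $A=I$ and $h=0$ and all the projectors below vanish. This accounts for controlled calls and lets us pad each pass to $\bA=\bigotimes_{a=1}^QA_{\theta_a}$. The final state of a three-pass algorithm is then
\[
\Psi=U_3\bA U_2\bA U_1\bA U_0\ket0 .
\]
We regard $\Psi$ as a function of the hidden vectors, that is, as a vector in $\mathcal K\otimes L^2$, where $\mathcal K$ is the algorithm's Hilbert space. Squared norms thus include the average over the hidden vectors. The estimate $\hat g$ is the joint outcome of commuting Hermitian operators $\hat g_1,\dots,\hat g_M$ on $\mathcal K$.

Let $\Phi_l$ be the state just after pass $l$, and let $\mathcal U_l$ be the rest of the circuit. Write $h_a$ and $\lambda_a$ for $h_{\theta_a}$ and $\lambda_{\theta_a}$, which are diagonal in the parameter register of worker $a$. By Eq.~\eqref{eq:gen}, the vector $\nabla_g\Psi\in\mathbb C^M\otimes\mathcal K\otimes L^2$ is
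\begin{equation}\label{eq:dpsi}
\nabla_g\Psi=\sum_{l=1}^3\mathcal U_l\bigl(\Xi_l^J+\Xi_l^L\bigr),\qquad
\Xi_l^J=\sum_a\lambda_ah_a\otimes J_a\Phi_l,\qquad
\Xi_l^L=\sum_a\lambda_ah_a\otimes(L_a-L_a^\dagger)\Phi_l .
\end{equation}

\subsection{The record}

Let $n^v_\theta$ be the self-adjoint generator on $L^2$ of the rotation $v_\theta\mapsto e^{i\phi}v_\theta$. Its eigenvalues are integers. Multiplication by $v_\theta$ raises it by one, and multiplication by $v_\theta^\dagger$ lowers it by one. Define $n^w_\theta$ in the same way, and put $n_\theta=n_\theta^v+n_\theta^w$. We call these operators \emph{charges}. They commute with the gates $U_l$ and with the estimate.

For $x\in\{o,e,f,v\}$, let $\kappa^x_\theta$ count the workers that have parameter $\theta$ and are in the state $x$. Put $\kappa_\theta^w=\kappa_\theta^e+\kappa_\theta^f$. The charges and counts all commute with one another, since the projectors $xx^\dagger$ are invariant under the rotations. The form of $A_\theta$ shows that a pass commutes with $n^v_\theta-\kappa^v_\theta$ and with $n^w_\theta-\kappa^w_\theta$. Consequently,
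\begin{equation}\label{eq:charge}
\bA\,n^v_\theta\,\bA=n^v_\theta+\kappa^f_\theta-\kappa^v_\theta,\qquad
\bA\,n_\theta\,\bA=n_\theta+\kappa^o_\theta-\kappa^e_\theta .
\end{equation}

The next lemma says that hidden vectors cannot be guessed or cloned. Call a vector \emph{reachable} if it is obtained from a constant unit vector by a number of steps that is independent of $D$. A step is a sum, an operator of bounded norm that does not depend on the hidden vectors, or a multiplication by a hidden vector or its adjoint. Every state of the algorithm is reachable, and so is every vector in Eq.~\eqref{eq:dpsi}.

\begin{lemma}\label{lem:clone}
In a reachable vector, the component on which $n^v_\theta<\kappa^v_\theta$ or $n^w_\theta<\kappa^w_\theta$ for some $\theta$ has norm $o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the closed span of the vector-valued polynomials in the coordinates of the hidden vectors, without complex conjugates. All charges are nonnegative on $\mathcal H$. We first show that reachable vectors lie within $o(1)$ of $\mathcal H$. Only multiplication by an adjoint, say $v^\dagger$, can lead out of $\mathcal H$. We claim that for $\Xi=(\Xi_1,\dots,\Xi_D)\in\mathcal H$,
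\begin{equation}\label{eq:hankel}
\operatorname{dist}\Bigl(\sum_r\bar v_r\Xi_r,\ \mathcal H\Bigr)\le\frac{\|\Xi\|}{\sqrt D}.
\end{equation}
Terms of different degree in $v$ have different charges, so we may take $\Xi$ homogeneous of degree $p$ in $v$. Let $z$ be a standard complex Gaussian vector. The operator $\bar z_r-\partial_r$ is the adjoint of $\bar\partial_r$. Also $[\bar\partial_r,\bar z_{r'}-\partial_{r'}]=\delta_{rr'}$ and $\bar\partial_r\Xi=0$. Hence
\[
\E\Bigl\|\sum_r(\bar z_r-\partial_r)\Xi_r(z)\Bigr\|^2=\E\|\Xi(z)\|^2 .
\]
Write $z=|z|v$, where $|z|$ and $v$ are independent. The left side is at least $\E|z|^{2p+2}$ times the squared distance in Eq.~\eqref{eq:hankel}, because $\sum_r\partial_r\Xi_r\in\mathcal H$. The right side is $\E|z|^{2p}\,\|\Xi\|^2$. The ratio of these two moments is $D+p$, which proves Eq.~\eqref{eq:hankel}.

Now apply to each worker the isometry that replaces $v_{\theta_a}$ by a new flag state and fixes its orthogonal complement. The result is again reachable, so its component with a negative charge has norm $o(1)$. This isometry lowers each $n^v_\theta$ by exactly $\kappa^v_\theta$, which proves the claim for $v$. The same argument, applied to the garbage factor of the third sector, proves it for $w$.
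\end{proof}

\subsection{A weighted van Trees inequality}

Set $\tau=\max\{2,6Q/M\}$. For a commuting family $\mu=(\mu_\theta)$ of integer-valued operators, define
\[
B[\mu]=\Bigl(I+\frac1\tau\sum_\theta\max(\mu_\theta,0)\,h_\theta h_\theta^{T}\Bigr)^{-1},\qquad
\|\Xi\|_\mu^2=\bra\Xi B[\mu]\ket\Xi .
\]
Then $0\le B[\mu]\le I$, and $B[\mu]$ decreases when the $\mu_\theta$ increase. Each call changes at most one $n_\theta$, and by at most one. Thus $\sum_\theta|n_\theta|\le3Q$ on $\Psi$, and there
\begin{equation}\label{eq:trace}
\sum_jB_{jj}[n]\ge M-\frac{3Q}\tau\ge\frac M2 .
\end{equation}

Give $g$ the prior density $p(g)=\prod_j\sigma^{-1}\cos^2(\pi g_j/2\sigma)$. It vanishes on the boundary of the cube and satisfies $\int\|\nabla\sqrt p\|^2=\pi^2M/(4\sigma^2)$. Put $\Upsilon=\sqrt p\,\Psi$, and let $B$ be either $B[n]$ or $I$. In both cases $B$ is independent of $g$ and commutes with the $\hat g_k$. Integrating $\sum_{j,k}\partial_{g_j}\bra\Upsilon(\hat g_k-g_k)B_{kj}\ket\Upsilon$ over the cube gives zero, so
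\[
\int\sum_j\bra\Upsilon B_{jj}\ket\Upsilon\,dg
=2\operatorname{Re}\int\sum_{j,k}\bigl\langle(\hat g_k-g_k)\Upsilon\big|B_{kj}\big|\partial_{g_j}\Upsilon\bigr\rangle\,dg .
\]
The Cauchy--Schwarz inequality, $B\le I$ and the bound on $\Delta$ now give
\begin{equation}\label{eq:vT}
\int\sum_j\bra\Upsilon B_{jj}\ket\Upsilon\,dg
\le2\Delta\Bigl(\frac{\pi\sqrt M}{2\sigma}+\sup_g\|B^{1/2}\nabla_g\Psi\|\Bigr)
\le\frac M4+2\Delta\sup_g\|B^{1/2}\nabla_g\Psi\| .
\end{equation}

For $B=I$ this argument applies to any number of passes. By Eq.~\eqref{eq:gen}, each of the $Q$ calls contributes a vector of norm at most one to $\nabla_g\Psi$. Hence $M\le M/4+2\Delta Q$, which is the first claim of Proposition~\ref{prop}. For the second claim we have to bound $\|\nabla_g\Psi\|_n$.

\subsection{The contribution of one pass}

\begin{lemma}\label{lem:one}
For each $l$, $\ \|\Xi^J_l\|_{\kappa^w}\le\sqrt{\tau Q}$ and $\|\Xi^L_l\|_{\kappa^v}\le3\sqrt{\tau Q}$.
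\end{lemma}

\begin{proof}
All operators involved are block diagonal in the parameters $\theta_a$ and in the hidden vectors. We therefore fix these and consider a unit vector $\Phi$. For a set $F$ of workers, let $H_F$ be the matrix with columns $h_a$, $a\in F$, and put
\[
B_F=(I+H_FH_F^T/\tau)^{-1},\qquad\Gamma=H_F^TB_FH_F/\tau .
\]
Then $0\le\Gamma\le I$. Since $B_F\le(I+h_ah_a^T/\tau)^{-1}$ for $a\in F$, we also have $\Gamma_{aa}\le1/(\tau+1)\le\frac13$. The first of these facts implies, for arbitrary vectors $y_a$,
\begin{equation}\label{eq:ridge}
\Bigl\|B_F^{1/2}\sum_{a\in F}h_a\otimes y_a\Bigr\|^2\le\tau\sum_{a\in F}\|y_a\|^2 .
\end{equation}

Decompose $\Xi^J_l$ according to the set $F$ of workers that hold $w$. The term with $J_a$ contributes only when $a\in F$. Summing Eq.~\eqref{eq:ridge} over $F$ bounds the squared weighted norm by $\tau\sum_a\|J_a\Phi\|^2\le\tau Q$, which is the first claim.

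Next let $\Pi_F$ be the projector onto the states in which exactly the workers in $F$ hold $v$. The same argument bounds the squared weighted norm of $\sum_a\lambda_ah_a\otimes L_a^\dagger\Phi$ by $\tau Q$.

It remains to treat $\sum_a\lambda_ah_a\otimes L_a\Phi$. Its squared weighted norm is
\begin{equation}\label{eq:lower}
\sum_E\sum_{a,b\notin E}\lambda_a\lambda_b\,h_a^TB_Eh_b\,\bra\Phi L_a^\dagger\Pi_EL_b\ket\Phi .
\end{equation}
The terms with $a=b$ sum to at most $Q$. For $a\ne b$, put $F=E\cup\{a,b\}$. Then $L_a^\dagger\Pi_EL_b=L_b\Pi_FL_a^\dagger$, so these terms sum to
\[
\sum_F\sum_{a\ne b\in F}T_{ab}\braket{y_b|y_a},\qquad
y_a=\lambda_a\Pi_FL_a^\dagger\Phi,\qquad T_{ab}=h_a^TB_{F\setminus\{a,b\}}h_b .
\]
Put $d_a=(1-\Gamma_{aa})^{-1/2}$ and $\widetilde\Gamma_{ab}=d_ad_b\Gamma_{ab}$. The matrix $\widetilde\Gamma$ is positive semidefinite, has norm at most $\frac32$, and has diagonal entries at most $\frac12$. The Woodbury identity for the removal of two columns gives
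\[
T_{ab}=\frac{\tau\,\Gamma_{ab}}{(1-\Gamma_{aa})(1-\Gamma_{bb})-\Gamma_{ab}^2}
=\tau\,d_ad_b\sum_{k\ge0}\bigl(\widetilde\Gamma_{ab}\bigr)^{2k+1}.
\]
Use the series to define $T_{aa}\ge0$ as well. Recall Schur's inequality $\|X\circ Y\|\le\max_aX_{aa}\,\|Y\|$ for the entrywise product with a positive semidefinite $X$. It shows that the entrywise power of $\widetilde\Gamma$ of order $2k+1$ has norm at most $\frac32\,4^{-k}$. Since $d_a^2\le\frac32$, we get $\|T\|\le3\tau$.

The terms with $a\ne b$ therefore sum to at most $3\tau\sum_F\sum_{a\in F}\|y_a\|^2\le3\tau Q$. So Eq.~\eqref{eq:lower} is at most $4\tau Q$, and the triangle inequality gives the second claim.
\end{proof}

\subsection{Summing the three passes}

We bound the terms of Eq.~\eqref{eq:dpsi} in turn. In this subsection, statements about what a worker holds are true up to a vector of norm $o(1)$.

\emph{First pass.} Before this pass all charges are zero. By Lemma~\ref{lem:clone}, no worker holds $e$, $f$ or $v$. After the pass, no worker therefore holds $o$, $v$ or $f$. This gives $\|\Xi_1^L\|=o(1)$. In $\Xi^J_1$ only the terms $(fe^\dagger)_a\Phi_1$ survive. They are mutually orthogonal, because in the $a$th term worker $a$ is the only one that holds $f$. Thus $\|\Xi_1^J\|\le\sqrt Q+o(1)$.

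\emph{Second pass.} By Eq.~\eqref{eq:charge}, every $n^v_\theta$ is still zero before this pass. By Lemma~\ref{lem:clone}, no worker holds $v$ before it, so none holds $f$ after it. The same orthogonality gives $\|\Xi^J_2\|\le\sqrt Q+o(1)$.

For $\Xi_2^L$ we use the fact that only one pass remains. Where $n^w_\theta\ge\kappa^w_\theta$, Eq.~\eqref{eq:charge} gives
\[
\bA\,n_\theta\,\bA=n^v_\theta+(n^w_\theta-\kappa^e_\theta)+\kappa^o_\theta\ge n^v_\theta .
\]
All the operators in this inequality commute. The gates $U_2$ and $U_3$ commute with the charges. Applying Lemma~\ref{lem:clone} first to $U_2\Xi_2^L$ and then to $\Xi_2^L$, and finally Lemma~\ref{lem:one}, we obtain
\[
\|U_3\bA U_2\Xi_2^L\|_n=\|U_2\Xi_2^L\|_{\bA n\bA}
\le\|\Xi_2^L\|_{n^v}+o(1)
\le\|\Xi_2^L\|_{\kappa^v}+o(1)
\le3\sqrt{\tau Q}+o(1).
\]

\emph{Third pass.} By Lemma~\ref{lem:clone}, $n_\theta$ is at least as large as both $\kappa^w_\theta$ and $\kappa^v_\theta$. Lemma~\ref{lem:one} then gives
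\[
\|U_3\Xi_3^J\|_n\le\sqrt{\tau Q}+o(1),\qquad\|U_3\Xi_3^L\|_n\le3\sqrt{\tau Q}+o(1).
\]

Adding these bounds, and using $B[n]\le I$ for the terms bounded in the ordinary norm, we find $\|\nabla_g\Psi\|_n\le9\sqrt{\tau Q}+o(1)$. Insert this and Eq.~\eqref{eq:trace} into Eq.~\eqref{eq:vT}, and let $D\to\infty$. The result is $M/4\le18\Delta\sqrt{\tau Q}$, that is,
\[
\max\Bigl\{2Q,\ \frac{6Q^2}M\Bigr\}\ge\Bigl(\frac M{72\Delta}\Bigr)^2 .
\]
Since $\Delta\le\sqrt M$, either alternative implies $Q\ge cM^{3/2}/\Delta$ for an absolute constant $c>0$. This completes the proof of Proposition~\ref{prop}. \qed

\end{document}
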